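# Survival and Breakdown of the Quantum Anti-Resonance in a Driven Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-order perturbation theory and one-period numerics indicate that a driven infinite well absorbs little energy at its quantum anti-resonance (QAR), $\hbar_{\rm eff}=2k/\pi^2$. Here the problem is solved for all times, with no smallness assumption, for two-sided drives that are smooth on each half period. For even $k$ the energy is always bounded. For odd $k$ it generically grows like $t^{1/2}$ if the drive has a jump. If the drive is continuous, the energy generically grows like $\ln t$ *below* an explicit critical amplitude and is bounded *above* it. The critical amplitude is $12/\pi^2$ for a triangular wave and zero for a cosine. Both growth laws are proved with matching upper and time-averaged lower bounds, although the quasi-energy spectrum is pure point.

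---

How much energy a quantum system can take from a periodic force is one of the basic questions of quantum chaos. When the period is commensurate with the level spacings, two opposite things can happen. At a quantum resonance the energy grows like $t^2$. At an anti-resonance a power of the one-period evolution operator $U$ is a constant phase, and nothing is absorbed [1]. Both effects were found in kicked systems. Eisenberg, Avigur and Shnerb [2] asked whether the QAR survives under continuous driving. For an infinite well in a cosine field they argued that the one-period transition amplitudes start at third order in the field, and they found numerically that the suppression persists in stronger fields. This leaves the long-time behavior open.

The rigorous theory developed since then mostly concerns smooth drives. Growing level spacings exclude absolutely continuous spectrum [3] and restrict the energy growth to $O(t^\epsilon)$ [4]. For weak non-resonant driving the spectrum is pure point [5]. At resonant frequencies, Wang [6] proved bounded Sobolev norms on the circle under a spectral condition, verified in an explicit example. On the unstable side, a wall moving in a piecewise linear way produces $t^2$ growth at resonance [7], and Maspero [8] obtained polynomial growth in other resonant systems from a Mourre estimate. In both cases the growth comes from continuous spectrum. Transport with pure point spectrum is known for certain quasi-periodic and random lattice operators [9,10], and for a Floquet operator with a specially constructed irrational parameter [11].

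In this work we find which drives preserve the QAR of the well for all times, and the exact order of growth of the energy for those that do not. To our knowledge the two growth laws and the amplitude threshold obtained below are new. The model describes a semiconductor quantum well in a far-infrared field [12], as well as cold atoms shaken in a box trap; see [13] for a recent study of its few-level resonances.

We consider, in the units of Ref. [2],
$$
i\partial_\tau\psi=\Big\{-\frac{\hbar_{\rm eff}}2\partial_X^2+\frac{\beta}{\hbar_{\rm eff}}XF(\tau)\Big\}\psi,\qquad \hbar_{\rm eff}=\frac{2k}{\pi^2},\tag{1}
$$
with hard walls at $X=0,1$. Here $k$ is a positive integer and $\beta>0$. The drive is real and two-sided, $F(\tau+\pi)=-F(\tau)$.

The kicked case needs a correction. The free evolution over half a period is $G={\rm diag}\,(-1)^{kn}$, and $U=Ge^{-ibX}Ge^{ibX}$ with $b=\beta/\hbar_{\rm eff}$. For even $k$ this is the identity. For odd $k$ one has $GXG=1-X$, as observed in [2], but this gives
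$$
U=e^{-ib}e^{2ibX}.\tag{2}
$$
The second factor is missing in [2]. Opposite kicks therefore add, and the energy grows like $t^2$. It is kicks of equal sign that cancel. The question for odd $k$ is thus how much the kicks must be smoothed to stop the growth.

From now on $F\not\equiv0$ is of class $C^4$ on $(0,\pi)$, up to the endpoints. Write $[F]=F(0+)-F(0-)$, define $[F']$ likewise, and put
$$
\beta_c=|[F']|\Big/\int_0^\pi F^2\,d\tau .\tag{3}
$$
Let $t=k\tau$, let $\mathcal E(t)=\|\partial_X\psi(t)\|^2$ be the kinetic energy up to a constant factor, and let $\mathcal D=H^2\cap H_0^1$.

**Theorem.** *The spectrum of $U$ is pure point, and the energy behaves as follows.*

*(i) Suppose that $k$ is even, or that $k$ is odd, $[F]=0$ and $\beta>\beta_c$. Then $\mathcal E(t)\le C\mathcal E(0)$ for all $t\geq0$ and all initial states.*

*(ii) Suppose that $k$ is odd. Put $g(t)=t^{1/2}$ if $[F]\ne0$, and $g(t)=\ln t$ if $[F]=0$ and $\beta<\beta_c$. Every initial state in $\mathcal D$ either has bounded energy or satisfies, for all large $t$,*
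$$
\mathcal E(t)\le Cg(t),\qquad \frac1t\int_0^t\mathcal E(t')\,dt'\ge c\,g(t),\qquad c>0.\tag{4}
$$
*The states of bounded energy lie in a closed hyperplane of $\mathcal D$. Infinitely many eigenstates of the undriven well lie outside it.*

*(iii) For the square wave and odd $k$, the ground state of the undriven well obeys (4) for every $\beta$ outside a set with no finite accumulation point. In particular it does so for all small $\beta$.*

For the cosine $\beta_c=0$, so the QAR of Ref. [2] bounds the energy forever, at every amplitude. For the triangular wave, $F=1-2\tau/\pi$ on $(0,\pi)$, one finds $\beta_c=12/\pi^2$ for every odd $k$.

The proof starts from an expansion of the evolution operator in inverse powers of the level number. The substitution $x=\pi(X-\frac12)$ and the removal of a global phase turn (1) into
$$
i\partial_t\psi=H(f(t))\psi,\qquad H(a)=-\partial_x^2+ax,\qquad f(t)=\frac{\pi\beta}{2k^2}F(t/k),\tag{5}
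$$
on $|x|<\pi/2$. The half period is $T=\pi k$. The jumps of $f$ and $\dot f$ at $t=0$ are
$$
J_0=f(0+)+f(T-),\qquad J_1=\dot f(0+)+\dot f(T-).
$$
Constants $C,c>0$ may depend on the drive and on the initial state, but never on time or on the scales introduced below.

Let $\varepsilon_n(a)$ and $\varphi_n(a)$ be the eigenvalues and real normalized eigenfunctions of $H(a)$, with $\varphi_n'(-\pi/2)>0$. Then
$$
\varepsilon_n=n^2+\frac{\pi^2a^2}{48n^2}+O(n^{-4}),\qquad
\varphi_n'(\mp\tfrac\pi2)=(\pm1)^n\sqrt{\tfrac2\pi}\,n\,[1+O(n^{-2})].\tag{6}
$$
To see this, put $p=\sqrt{\varepsilon-ax}$ and $\phi=\int_{-\pi/2}^xp$. The functions $p^{-1/2}e^{\pm i\phi}$ solve the eigenvalue equation up to a potential $O(n^{-4})$. The Volterra equation then gives a solution $p^{-1/2}[\sin\phi+O(n^{-5})]$ vanishing at the left wall, with derivative $p^{1/2}[\cos\phi+O(n^{-3})]$. The condition $\phi(\pi/2)=\pi n+O(n^{-5})$ and normalization yield (6). The argument holds in a complex neighborhood of any bounded interval of $a$. By Cauchy's estimates, the errors may therefore be differentiated in $a$.

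Put $\Delta_{nm}=\varepsilon_n-\varepsilon_m$. For $n\neq m$, Green's formula gives
$$
\Delta_{nm}\langle\varphi_n,x\varphi_m\rangle=-2\langle\varphi_n,\varphi_m'\rangle,\qquad
\Delta_{nm}\langle\varphi_n,\varphi_m'\rangle=-[\varphi_n'\varphi_m']_{-\pi/2}^{\pi/2}.
$$
Hence
$$
K_{nm}(a):=\langle\varphi_n,\partial_a\varphi_m\rangle=-2\Delta_{nm}^{-3}\,[\varphi_n'\varphi_m']_{-\pi/2}^{\pi/2},\qquad K_{nn}=0.\tag{7}
$$
For integers $p\ge1$ define the matrices
$$
(Q_p)_{nm}=\frac{8nm}{\pi(n^2-m^2)^{p+2}}\quad(n-m\text{ odd}),\qquad
(\bar Q_p)_{nm}=\frac{nm}{|n^2-m^2|^{p+2}}\quad(n\ne m),\tag{8}
$$
with all other entries zero. By (6) and (7),
$$
K_{nm}/\Delta_{nm}^{p-1}=(Q_p)_{nm}+O(n^{-2}+m^{-2})(\bar Q_p)_{nm},\tag{9}
$$
and the $a$-derivatives of the error obey the same bound.

Let $\Lambda={\rm diag}(n)$, and let $h^r$ be the space of sequences with norm $\|v\|_r=\|\Lambda^rv\|$, where $\|\cdot\|$ is the $\ell^2$ norm. In any basis $\varphi_n(a)$, the space $h^1$ is $H_0^1$ and $h^2$ is $\mathcal D$. We call a matrix *of type $p$* if its entries are bounded by those of $C\bar Q_p$. Such a matrix is bounded
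$$
h^r\to h^{r'}\qquad\text{if }\ r'\le r+p\ \text{ and }\ |r|,|r'|<2p+\tfrac52 .\tag{10}
$$
Indeed, after multiplication by $n^{r'}m^{-r}$, its part with $\frac12\le n/m\le2$ is dominated by the summable kernel $C|n-m|^{-p-2}$, and the rest is Hilbert–Schmidt. We write $O_q$ for an operator that is bounded $h^r\to h^{r+q}$ for all $|r|\le2$.

Let $P$ be the reflection $x\to-x$, and let $V$ be $-P$ times the propagator from $0$ to $T$. Since the drive is two-sided, the propagator from $0$ to $jT$ is $(-P)^jV^j$, and $U=V^2$. In each half period $\langle H(f)\rangle$ changes by at most $C\|\psi\|^2$, because $x$ is bounded and $f$ has bounded variation. Therefore
$$
\mathcal E(t)\asymp\|V^j\psi\|_1^2\quad(jT\le t\le (j+1)T),\qquad \|V^j\psi\|_1^2\le C(\|\psi\|_1^2+j\|\psi\|^2).\tag{11}
$$

We work in the basis $\varphi_n(f(0+))$ and expand the solution in the instantaneous eigenfunctions. Since $-P\varphi_n(-a)=(-1)^n\varphi_n(a)$, this gives
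$$
V=\Pi\,S\,\Pi^k e^{-i\Theta}\,W(T),\qquad \Pi={\rm diag}\,(-1)^n .\tag{12}
$$
The factors have the following meaning. The matrix $S_{nm}=\langle\varphi_n(f(T+)),\varphi_m(f(T-))\rangle$ describes the jump. The matrix $\Theta$ is diagonal, with
$$
\Theta_n=\int_0^T(\varepsilon_n(f)-n^2)\,dt=\frac\gamma{n^2}+O(n^{-4}),\qquad \gamma=\frac{\pi^2}{48}\int_0^Tf^2dt>0 .\tag{13}
$$
Finally $\dot W=Z_1W$ and $W(0)=1$, where $(Z_1)_{nm}=-\dot fK_{nm}(f)e^{i\Phi_{nm}}$ and $\Phi_{nm}=\int_0^t\Delta_{nm}$. By (10), $W$ and $W^{-1}$ are bounded on $h^r$ for $|r|<9/2$.

We claim that
$$
W(T)=1+i\kappa_1Q_2+\kappa_2Q_3+O_4,\qquad \kappa_1=(-1)^k\dot f(T-)-\dot f(0+),\tag{14}
$$
with $\kappa_2$ real. The method is the repeated integration by parts of adiabatic theory [3,4]. If $Z_j$ has entries $z\,e^{i\Phi}$, let $Y_{j+1}$ have entries $z\,e^{i\Phi}/(i\Delta)$, and put $Z_{j+1}=Z_j-\dot Y_{j+1}$. Then $Y_j$ and $Z_j$ are of type $j$ for $j\le4$, and
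$$
W(t)-1=[Y_2W]_0^t+\int_0^t(Z_2-Y_2Z_1)W\,dt' .\tag{15}
$$
Thus $W-1$ maps $h^r$ to $h^{r+2}$ for $|r|\le4$. By (10), replacing $W$ by $1$ on the right of (15) costs $O_4$. Two more integrations by parts give
$$
W(T)-1=[Y_2+Y_3]_0^T-\int_0^TY_2Z_1\,dt+O_4 .
$$

The remaining integral is also $O_4$. Its $(n,m)$ entry carries the phase $e^{i\Phi_{nm}}$, so one integration by parts bounds its off-diagonal part entrywise by $C\Lambda^{-1}\bar Q_2\bar Q_1$. Its diagonal entries are time integrals of multiples of $\sum_mK_{nm}^2/\Delta_{nm}$. With $d=n-m$, the terms with $|d|>n/2$ contribute $O(n^{-9})$. The others equal $(2\pi^2n^3d^7)^{-1}1_{d\ {\rm odd}}+O(n^{-4}d^{-6})$, and the leading parts cancel under $d\to-d$.

For the boundary terms we use (9) and $e^{i\Phi_{nm}(T)}=(-1)^{k(n-m)}[1+O(n^{-2}+m^{-2})]$. They give $[Y_2]_0^T=i\kappa_1Q_2+O_4$ and $[Y_3]_0^T=\kappa_2Q_3+O_4$, with $\kappa_2=\ddot f(0+)-(-1)^k\ddot f(T-)$. This proves (14).

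The matrix $S$ is found by integrating $\partial_aS=-K(a)S$ from $f(T-)$ to $f(T+)=f(T-)-J_0$. Hence $S=1$ if $J_0=0$. In general, (9), (10) and Duhamel's formula give $S=e^{J_0Q_1}+O_{9/4}$.

All factors in (12) and their inverses are bounded on $h^r$ for $|r|\le17/4$, so multiplication by them preserves the class $O_{9/4}$. By (10), this class contains $Q_3$, $Q_1^3$, and every product of $Q_2$ or $\Lambda^{-2}$ with $Q_1$, $Q_2$ or $\Lambda^{-2}$. Since $\Pi Q_p\Pi=-Q_p$, we obtain
$$
\begin{aligned}
U&=1-2i\gamma\Lambda^{-2}+O_{9/4} &&(k\text{ even}),\\
V&=1-i(\gamma\Lambda^{-2}+J_1Q_2)+\kappa_2Q_3+O_4 &&(k\text{ odd},\ J_0=0),\\
V&=e^{-J_0Q_1}-i(\gamma\Lambda^{-2}+J_1Q_2)+O_{9/4} &&(k\text{ odd}).
\end{aligned}\tag{16}
$$
In every case $U-1$ is compact, so the spectrum of $U$ is pure point.

Near the diagonal the $Q_p$ are weighted Toeplitz matrices. For $n\asymp m$ and odd $d=n-m$,
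$$
(Q_p)_{nm}=\frac{2^{1-p}}{\pi}(nm)^{-p/2}d^{-p-2}\,[1+O(d^2/n^2)].\tag{17}
$$
For a symbol $\sigma(\theta)=\sum_d\hat\sigma(d)e^{-id\theta}$, let $T_\sigma$ have entries $\hat\sigma(n-m)$. The symbols that (17) assigns to $-iQ_1$ and to $Q_2$ are, for $|\theta|\le\pi$,
$$
q_1=-\tfrac14\theta(\pi-|\theta|),\qquad q_2=\frac1\pi\sum_{d=1,3,\dots}\frac{\cos d\theta}{d^4}.\tag{18}
$$
Since $q_2'=q_1/2$, the even function $q_2$ decreases on $[0,\pi]$ from $\pi^3/96$ to $-\pi^3/96$. Equations (3), (5) and (13) give $\pi^3|J_1|/96=\gamma\beta_c/\beta$. Therefore $\gamma+J_1q_2$ is strictly positive for $\beta>\beta_c$ and has two simple zeros for $\beta<\beta_c$.

We can now prove (i). Let $\tilde V=U$ for even $k$ and $\tilde V=V$ for odd $k$. By (16) and (17), for $r=0$ and $r=2$,
$$
i\Lambda^{r+2}(\tilde V-1)\Lambda^{-r}=T_\sigma+\text{compact}
$$
on $\ell^2(\mathbb N)$, where $\sigma=2\gamma$ or $\sigma=\gamma+J_1q_2$. Since $\sigma>0$, $T_\sigma$ is invertible. Thus $\tilde V-1:h^r\to h^{r+2}$ is Fredholm of index zero for both values of $r$.

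In passing from $r=0$ to $r=2$, the kernel can only shrink and the cokernel can only grow. The two kernels therefore coincide. So the kernel $\mathcal N$ of $\tilde V-1$ in $\ell^2$ is a finite-dimensional subspace of $h^2$. The range $(\tilde V-1)\ell^2$ lies in $h^2\cap\mathcal N^\perp$, and equals it because the codimensions agree.

Every $\psi\in h^2$ is thus of the form $\psi_0+(\tilde V-1)v$, with $\psi_0\in\mathcal N$ and $\|\psi_0\|_2+\|v\|\le C\|\psi\|_2$. Then
$$
\|\tilde V^j\psi\|_2\le\|\psi_0\|_2+C\|\tilde V^jv\|\le C\|\psi\|_2 .\tag{19}
$$
Interpolation with unitarity gives the same bound on $h^1$, and (i) follows from (11).

Next we treat the unstable cases. The effective Hamiltonian
$$
A=\tfrac i2(V-V^{-1})=i(V-1)-\tfrac i2(V-1)^2V^{-1}
$$
is compact, self-adjoint and commutes with $V$. Put $s=1$ if $J_0\ne0$ and $s=2$ otherwise. Also put $\delta=1/4$ and $\nu=(s+1)/2$. By (16),
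$$
\begin{aligned}
A&=-iJ_0Q_1+(\gamma\Lambda^{-2}+J_1Q_2)+O_{s+1+\delta},&\sigma&=J_0q_1&&(s=1),\\
A&=(\gamma\Lambda^{-2}+J_1Q_2)+i\kappa_2Q_3+O_{s+1+\delta},&\sigma&=\gamma+J_1q_2&&(s=2).
\end{aligned}\tag{20}
$$
Here $\sigma$ is the symbol of the first term. We call the real symbol of the second term $\sigma_1$. In both cases $\sigma$ has two simple zeros. Choose $\chi=\pm\cos\theta$ for $s=1$ and $\chi=\pm\sin\theta$ for $s=2$, with the sign that makes $\sigma'\chi>0$ at both zeros.

The following picture is only a guide to the estimates. Under the classical Hamiltonian $n^{-s}\sigma(\theta)$, orbits with quasi-energy of order $L^{-s}$ climb along a zero of $\sigma$ up to level $L$, in a time $L^{s+1}$. If these orbits carry probability $L^{-s}$, they contribute $L^{2-s}$ to the energy. Summing over dyadic $L\le t^{1/(s+1)}$ gives $g(t)$.

To prove this we use a positive commutator [14], in the manner of the radial-point estimates of microlocal analysis [15], with norms of Agmon–Hörmander type [16]. Below, $M$ and $L$ are powers of $2$, and $M_0$ is a large fixed one. Let $|v|_M$ be the $\ell^2$ norm of $v$ over $M/2\le n\le8M$, and put
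$$
b_M(v)^2=M^{-s-1}\sum_{M\le n<2M}|v_n|^2,\qquad \|v\|_*=\sup_Mb_M(v).
$$
Note that $\|v\|_r\le C\|v\|_*$ for $r<-\nu$, and that bounded sets of $\|\cdot\|_*$ are precompact in these $h^r$. We establish five statements.

*(A) Let $v\in h^r$ with $|r|\le2$, let $E$ be real, and let $M_0\le M\le L$. Then*
$$
b_M^2\le C\Big(L^{-s-1}|v|_L^2+\sum_{M\le M'\le L}e_{M'}\Big),\tag{21}
$$
$$
e_M=|v|_M\,|(A-E)v|_M+|E|M^{-1}|v|_M^2+M^{-s-1-\delta-2r}\|v\|_r^2 .
$$

For the proof, regard sequences as defined on $\mathbb Z$, where all the $T_\sigma$ commute. Functions of $y=n/M$ act by multiplication. Choose real $\omega,\omega_1\in C_c^\infty(\frac18,32)$ equal to $y^{-s/2}$ and $y^{-\nu}$ on $[\frac14,16]$, and define the Hermitian matrix
$$
A_M=M^{-s}\omega T_\sigma\omega+M^{-s-1}\omega_1T_{\sigma_1}\omega_1 .
$$
Then
$$
|(A-A_M)v|_M\le CM^{-s-1-\delta-r}\|v\|_r .\tag{22}
$$
For the remainder in (20) this holds by definition. For the explicit terms, the columns $M/4\le m\le16M$ give an error of norm $O(M^{-s-2}\ln M)$, by (17). The other columns are bounded by their Hilbert–Schmidt norm, using (8) and $\hat\sigma(d)=O(|d|^{-s-2})$.

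Since $\sum|d|^{1+\delta}|\hat\sigma(d)|<\infty$, Taylor's formula gives, for any $\phi\in C_c^\infty$,
$$
[T_\sigma,\phi]=-iM^{-1}\phi'T_{\sigma'}+O(M^{-1-\delta}).\tag{23}
$$
The same holds with $\chi$ in place of $\sigma$. For the symbols $\sigma'$, $\sigma'\chi$ and $\sigma_1$ the commutator is $O(M^{-\delta})$.

Take a real $\varrho\in C_c^\infty(\frac12,4)$ equal to $1$ on $[1,2]$. Put
$$
\zeta(y)=\int_{y/2}^yz^s\varrho(z)^2dz,\qquad \Gamma=\tfrac12(\zeta T_\chi+T_\chi\zeta),\qquad I_M=M^{-s-1}\langle\varrho v,T_{\sigma'\chi}\varrho v\rangle .
$$
The function $\zeta$ is supported in $(\frac12,8)$, and $y^{-s}\zeta'=\varrho(y)^2-2^{-s-1}\varrho(y/2)^2$. By (23),
$$
i[A_M,\Gamma]=M^{-s-1}\big(y^{-s}\zeta'\,T_{\sigma'\chi}+s\,y^{-s-1}\zeta\,T_{\chi'}T_\sigma\big)+O(M^{-s-1-\delta}).\tag{24}
$$

Take the expectation of (24) in $\tilde v$, the restriction of $v$ to $(M/8,32M)$, which has $\|\tilde v\|\le CM^{-r}\|v\|_r$. The left side is $-2\,{\rm Im}\langle(A_M-E)\tilde v,\Gamma\tilde v\rangle$. It is $O(e_M)$ by (22), because $\Gamma$ is tridiagonal. The first term on the right gives $I_M-I_{2M}+O(e_M)$. The second is $O(e_M)$, because (22) and (23) imply
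$$
|T_\sigma\tilde v|_M+\|T_\sigma\varrho v\|\le CM^s|Av|_M+CM^{-1-r}\|v\|_r .\tag{25}
$$
Hence $|I_M-I_{2M}|\le Ce_M$.

By the choice of $\chi$ we have $\sigma'\chi+C|\sigma|\ge c$ on the whole circle. Parseval's identity and (25) then give $b_M^2\le C(I_M+Ce_M)$. Also $I_L\le CL^{-s-1}|v|_L^2$. Summing the differences proves (A).

*(B) Let $r=1-s$ or $r=2$. If $v\in h^{r_1}$ for some $r_1>-\nu$, and $Av\in h^{r+s+1}$, then $v\in h^r$ and*
$$
\|v\|_r\le C(\|Av\|_{r+s+1}+\|v\|_{r-\delta/4}).\tag{26}
$$
*In particular $\mathcal N=\ker A$ is a finite-dimensional subspace of $h^2$.*

We may assume $r_1<r$. Use (21) with $E=0$, index $r_1$ and $L\to\infty$. Multiplying by $M^{2q+s+1}$ and summing gives
$$
\|v\|_q^2\le C\sum_MM^{2q+s+1}|v|_M|Av|_M+C\|v\|_{r_1}^2,\qquad -\nu<q\le r_1+\delta/4 .
$$
The sum is finite if $q\le(r_1+r)/2$. Iteration therefore gives $v\in h^q$ for all $q<r$. Now take $r_1=r-\delta/4$ and bound the sum by $C\|v\|_q\|Av\|_{r+s+1}$. Absorbing $\|v\|_q$ and letting $q\uparrow r$ proves (B).

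We shall twice use the following consequence. There is no sequence $v_j\in\ell^2$ with $v_j\perp\mathcal N$ and $Av_j\to0$ componentwise such that
$$
\|v_j\|_*=1,\qquad b_M(v_j)^2\le\epsilon_j+CM^{-\delta/2}\quad(M\ge M_0),\qquad \epsilon_j\to0 .\tag{27}
$$
Indeed, a subsequence would converge in $h^{-2}$ to some $v$. For large $j$ the supremum defining $\|v_j\|_*$ is attained at a bounded $M$, so $v\ne0$. Moreover $Av=0$ and $v\in h^{-\nu+\delta/8}$, so $v\in\mathcal N$ by (B). But orthogonality to $\mathcal N\subset h^2$ passes to the limit, which is a contradiction.

*(C) There is an $\epsilon>0$ such that, for $L\ge M_0$, $|E|\le\epsilon L^{-s}$ and $v\in\ell^2$ orthogonal to $\mathcal N$,*
$$
\|v\|_*^2\le C\big(L^{-s-1}\|v\|^2+L^{s+1}\|(A-E)v\|^2\big).\tag{28}
$$

Call the bracket $R$. With $r=-\nu-\delta/4$, Eq. (21) gives
$$
b_M^2\le C\big(R+R^{1/2}\|v\|_*+(|E|L^s+M^{-\delta/2})\|v\|_*^2\big)
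$$
for $M_0\le M\le L$. For $M>L$ one has $b_M^2\le R$ directly. If (C) failed, there would be a sequence with $\|v_j\|_*=1$, $R_j\to0$ and $|E_j|L_j^s\to0$. It would satisfy (27), with $Av_j\to0$ componentwise. This proves (C).

Now put $\rho=\nu+\delta/2$, and let $\psi\in h^\rho$ be orthogonal to $\mathcal N$. Let $\mu$ be its spectral measure for $A$. For real $\eta\ne0$ define
$$
v_\eta=(A-i\eta)^{-1}\psi,\qquad m(\eta)=|\eta|\,\|v_\eta\|^2=\int\frac{|\eta|\,d\mu(E)}{E^2+\eta^2}.
$$

*(D) For all $\lambda>0$,*
$$
\mu([-\lambda,\lambda])\le C\lambda .\tag{29}
$$
*Every sequence $\eta_j\to0$ has a subsequence along which $v_{\eta_j}$ converges in $h^{-\rho}$ to a solution of $Av=\psi$ with $\|v\|_*<\infty$. If $m(\eta_j)\to0$, this solution lies in $h^{-\nu+\delta/8}$.*

Let $v$ be the spectral projection of $\psi$ onto an interval of length at most $L^{-s-1}$ inside $[-\epsilon L^{-s},\epsilon L^{-s}]$. By (28),
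$$
\|v\|^2=\langle\psi,v\rangle\le C\|\psi\|_\rho\|v\|_*\le CL^{-\nu}\|v\|.
$$
Thus each such interval has mass at most $CL^{-s-1}$. Adding $O(L)$ intervals gives (29), and hence $m$ is bounded.

Next apply (21) to $v_\eta$, with $E=0$ and $L\to\infty$. Since $Av_\eta=\psi+i\eta v_\eta$,
$$
b_M(v_\eta)^2\le Cm(\eta)+CM^{-\delta/2}\big(\|v_\eta\|_*^2+\|\psi\|_\rho^2\big).\tag{30}
$$
If $\|v_\eta\|_*$ were unbounded as $\eta\to0$, the normalized vectors would form a sequence of the excluded kind (27). So it is bounded. Compactness and (30) give the rest of (D).

*(E) There is a $u\ne0$ with $\|u\|_*<\infty$, $Au=0$ and $u\perp\mathcal N$. It satisfies $\langle u,Av\rangle=0$ whenever $v\in h^{1-s}$ and $Av\in h^2$.*

Let $\theta_0$ be a zero of $\sigma$, and put
$$
w_n=n^{s/2+i\kappa}e^{in\theta_0},\qquad \kappa=-\sigma_1(\theta_0)/\sigma'(\theta_0).
$$
Then $b_M(w)\asymp1$. For $M/2\le n\le8M$, the Taylor expansion behind (23) gives
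$$
(A_Mw)_n=n^{-s-1}w_n\big[\kappa\sigma'(\theta_0)+\sigma_1(\theta_0)+O(M^{-\delta})\big].
$$
The first two terms cancel. With (22) at $r=-\nu-\delta/4$, this yields $|Aw|_M\le CM^{-\nu-3\delta/4}$. Hence $\psi=Aw$ lies in $h^\rho$, and it is orthogonal to $\mathcal N$. We apply (D) to it.

If $\liminf_{\eta\to0}m=0$, take $u=w-v$ with the solution $v\in h^{-\nu+\delta/8}$. Then $b_M(u)\not\to0$. Otherwise let $u$ be a limit of $v_\eta-v_{-\eta}$ as $\eta\downarrow0$. Then $\langle\psi,u\rangle=2i\lim m\ne0$. In both cases $Au=0$ and $u\notin\mathcal N$. Subtracting the projection of $u$ onto $\mathcal N$ proves the first assertion.

For the second, let $\xi_L=\xi(n/L)$, with $\xi$ smooth, compactly supported and equal to $1$ near $0$. Then $\langle u,Av\rangle=\lim_L\langle[A,\xi_L]u,v\rangle$. One has
$$
|\xi(n/L)-\xi(m/L)|\le C|n-m|/(n+m)
$$
uniformly in $L$. By (20) and the argument used for (10), $[A,\xi_L]$ is therefore uniformly bounded from $h^{-2}$ to $h^{s-1}$. The limit of $\langle[A,\xi_L]u,v\rangle$ is zero for finitely supported vectors, and so it is zero in general. This proves (E).

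We now derive the growth laws. Let $\psi\in h^2$. Its component in $\mathcal N$ has bounded energy and does not affect $\langle u,\psi\rangle$, so we may assume $\psi\perp\mathcal N$.

The operator $\Lambda^sA$ is bounded, that is, $A^2\le C\Lambda^{-2s}$. Hence $\Lambda|A|^{1/s}$ is bounded; for $s=2$ this uses the operator monotonicity of the square root. Since $V$ commutes with $A$,
$$
\|V^j\phi\|_1\le C\,\big\||A|^{-1/s}\phi\big\|\qquad\text{for all }j.\tag{31}
$$

Split $\psi$ spectrally at $|E|=\lambda$. Apply (31) to the outer part. This also bounds the $h^1$ norm of the inner part, to which we then apply (11) and (29). The result is
$$
\|V^j\psi\|_1^2\le C\Big(1+\int_{|E|>\lambda}|E|^{-2/s}d\mu+j\lambda\Big).\tag{32}
$$
By (29), the integral is $O(1/\lambda)$ for $s=1$ and $O(\ln(1/\lambda))$ for $s=2$. The choices $\lambda=j^{-1/2}$ and $\lambda=1/j$, respectively, give the upper bound in (4).

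Suppose first that $\liminf_{\eta\to0}m(\eta)=0$. By (D) and (B),
$$
\psi=Av\qquad\text{with }v\in h^{1-s}.\tag{33}
$$
Then $\||A|^{-1/s}\psi\|\le C\|v\|_{1-s}$, so the energy is bounded by (31). Moreover $\langle u,\psi\rangle=0$ by (E).

Suppose instead that $m(\eta)\ge c$ for small $\eta>0$. By (29), $m(\eta)\le\eta^{-1}\mu([-B\eta,B\eta])+C/B$ for every $B\ge1$. Taking $B$ large gives
$$
\mu([-\lambda,\lambda])\ge c\lambda\qquad\text{for small }\lambda .\tag{34}
$$
Write the eigenvalues of $V$ as $e^{-i\vartheta}$, so that $E=\sin\vartheta$. They accumulate only at $\vartheta=0$, and $\psi$ has no component at $\vartheta=0$ or $\pi$. Thus (29) and (34) also hold for $\mu$ as a measure in $\vartheta$.

We pass to time averages through Parseval's identity on a shrinking spectral window, as is done for critical energies in [10]. Define
$$
z_\alpha=\sum_{j=0}^{2N}\Big(1-\frac{|j-N|}N\Big)e^{ij\alpha}V^j\psi .
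$$
Up to a phase, this multiplies each spectral component of $\psi$ by the Fejér kernel $D_N(\alpha-\vartheta)$. For $|\theta|\le\pi$ one has $D_N(\theta)\le\min\{N,\pi^2/(N\theta^2)\}$, and $D_N(\theta)\ge cN$ for $|\theta|\le1/N$.

Take $\lambda=\epsilon L^{-s}$ with $L_0\le L\le N^{1/(s+1)}$. The fixed number $L_0$ is so large that (34) applies and $N\lambda\ge2$. Then (34) and (29) give
$$
\int_{-\lambda}^\lambda\|z_\alpha\|^2d\alpha\ge cN\lambda,
$$
$$
\int_{-\lambda}^\lambda\|(A-\sin\alpha)z_\alpha\|^2d\alpha\le\frac CN\,\mu([-2\lambda,2\lambda])+\frac{C\lambda}{N^2}\int_{|\vartheta|>2\lambda}\frac{d\mu}{\vartheta^2}\le\frac{C\lambda}N .\tag{35}
$$
For any $c_0>0$, Eq. (28) and $L^{s+1}\le N$ imply
$$
\|1_{n\le c_0L}\,z_\alpha\|^2\le Cc_0^{s+1}\big(\|z_\alpha\|^2+N^2\|(A-\sin\alpha)z_\alpha\|^2\big).
$$
By (35), we can fix $c_0$, independently of $L$ and $N$, so that the levels $n\le c_0L$ carry at most half of $\int_{-\lambda}^\lambda\|z_\alpha\|^2d\alpha$. Parseval's identity in $\alpha$ then gives
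$$
\frac1N\sum_{j=0}^{2N}\|1_{n>c_0L}V^j\psi\|^2\ge cL^{-s}.
$$
Multiply by $L^2$ and sum over dyadic $L$. Since $\sum_LL^21_{n>c_0L}\le Cn^2$,
$$
\frac1N\sum_{j=0}^{2N}\|V^j\psi\|_1^2\ge c\sum_{L_0\le L\le N^{1/(s+1)}}L^{2-s}\ge c\,g(N).\tag{36}
$$
Together with (11), this is the lower bound in (4).

The two alternatives are exhaustive, so all states of bounded energy lie in the closed hyperplane $\langle u,\psi\rangle=0$. If this hyperplane contained all but finitely many eigenstates of the undriven well, $u$ would be square summable and hence in $\mathcal N$. This contradicts (E), and (ii) is proved.

It remains to prove (iii). For the square wave $f=\pm a$, with $a=\pi\beta/(2k^2)$, one has $W=1$ and $J_0=2a$. Put
$$
A/(2a)=-iQ_1+C_a .
$$
Our expansions hold for complex $a$ near the real axis, so $C_a:\ell^2\to h^2$ is analytic in $a$. It extends to $a=0$ with $C_0=0$, because $K(0)=Q_1$ and $\varepsilon_n'(0)=0$. The coefficient vector $\psi_a\in h^2$ of the undriven ground state is analytic too, since $\partial_a\psi_a=-K(a)\psi_a$.

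Let $\mathcal G=\{v\in\ell^2:Q_1v\in h^2\}$, with the graph norm, and consider the analytic family
$$
\mathcal S_a:\mathcal G\oplus\mathbb C\to h^2,\qquad \mathcal S_a(v,z)=(-iQ_1+C_a)v-z\psi_a .\tag{37}
$$
The estimate (26) with $r=0$ applies to $-iQ_1+C_a$ for every real $a$, including $a=0$. Hence each $\mathcal S_a$ has closed range and finite-dimensional kernel.

The operator $\mathcal S_0$ is injective. To see this we use a closed form of the Dalgarno–Lewis type [17]. Put $q=\pi^2/4-x^2$. At $a=0$, the function $(x\varphi_m+q\varphi_m')/(4m^2)$ vanishes at the walls and is orthogonal to $\varphi_m$. Direct differentiation shows that $H(0)-m^2$ maps it to $-x\varphi_m$. It therefore equals $\partial_a\varphi_m$, and
$$
Q_1v=\tfrac14(xw+qw')=\tfrac14q^{3/2}\big(q^{-1/2}w\big)',\qquad w=H(0)^{-1}v .\tag{38}
$$
Suppose that $Q_1v=z\cos x$. The function $w$ is $C^1$ and vanishes at the walls, so $q^{-1/2}w$ vanishes there as well. Integrating (38) gives $z\int q^{-3/2}\cos x\,dx=0$. The integrand is positive and integrable, so $z=0$. It follows that $w=0$.

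The analytic Fredholm theorem, applied to $\mathcal S_{\bar a}^*\mathcal S_a$, now shows that $\mathcal S_a$ is injective for all real $a$ outside a set with no finite accumulation point. For such $a\neq0$ we have $\mathcal N=\{0\}$, and (33) is impossible for $\psi_a$. The ground state then obeys (4), which completes the proof.

In conclusion, the fate of the QAR in the driven well is decided by the parity of $k$ and by the strongest singularity of the drive. For odd $k$, kicks give growth like $t^2$, jumps give $t^{1/2}$, and corners give $\ln t$ or nothing. Corners are marginal because the resonant coupling they create, of order $\beta/n^2$, competes with a Stark shift of order $\beta^2/n^2$. This is why a *stronger* triangular drive stops the heating. The critical point $\beta=\beta_c>0$ is not covered, and we do not know whether the lower bound in (4) holds without time averaging.
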